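\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\K}{\mathsf k}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\GKdim}{\operatorname{GKdim}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title[Countable graphs and their talented monoids]{Countable graphs and their talented monoids\\ classification via strongly connected components}
\author{Claude}
\date{Autonomous unpublished manuscript}

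\begin{abstract}
We prove that an isomorphism between the talented monoids of two countable graphs comes from a graded isomorphism of their stabilised groupoids if and only if it does so on each strongly connected component. A component which is a cycle gives no obstruction. Hence the Graded Classification Conjecture holds, in a strong and diagonal-preserving form, for all countable graphs with disjoint cycles, and in particular for all Leavitt path algebras of countable graphs which have finite Gelfand-Kirillov dimension. Countability cannot be dropped. It also follows that shift equivalence implies conjugacy for shifts of finite type which have zero entropy or are given by triangular matrices, and that the talented monoid determines the Gelfand-Kirillov dimension for graphs of any cardinality.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{talented monoid} of a row-finite directed graph $E$ is the commutative monoid
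\[
T_E=\Big\langle\, v(i),\ v\in E^0,\ i\in\Z \ \Big|\ v(i)=\sum_{s(e)=v} r(e)(i+1),\ v\text{ not a sink}\,\Big\rangle ,
\]
on which $\Z$ acts by ${}^nv(i)=v(i+n)$ \cite{HL}. The definition extends to all graphs, and $T_E$ is then the positive cone of the graded Grothendieck group of the Leavitt path algebra $L_\K(E)$ over a field $\K$ \cite{AHLS}.

Hazrat's Graded Classification Conjecture (\cite{Haz}, \cite[\S7.3.4]{AAS}) predicted that $T_E$ determines $L_\K(E)$ up to graded Morita equivalence, and up to graded isomorphism once the class of the identity is recorded. Bilich and Dor-On \cite{BD} recently refuted it. They showed that for finite graphs without sinks or sources, graded Morita equivalence amounts to conjugacy of the edge shifts. For such graphs $T_E\cong T_F$ amounts to shift equivalence, and Kim and Roush \cite{KR92,KR99} had disproved Williams' conjecture that the two relations agree. One would therefore like to know for which graphs the talented monoid does classify, and where the obstruction lies for the others.

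Graphs with disjoint cycles have been the main test case. Hazrat, Sebandal and Vilela \cite{HSV} recognised the finite ones from the composition factors of $T_E$, and deduced that for finite graphs $T_E$ determines the Gelfand-Kirillov (GK) dimension of $L_\K(E)$. Williams' conjecture was then verified for meteor graphs \cite{CGGH}, for graphs of GK-dimension three \cite{DHN}, and for graphs with three disjoint cycles of pairwise coprime lengths \cite{ADN}. The closest work to ours is the preprint of Va\v s \cite{Vas}. It obtains the graded isomorphism form of the conjecture for countable graphs with disjoint cycles which have only finitely many cycles, sinks and infinite emitters, and in which every infinite path ends in a cycle. This covers all finite graphs with disjoint cycles, but not, for example, the graphs
\[
\xymatrix{\bullet\ar@(ul,ur)\ar[r]&\bullet\ar@(ul,ur)\ar[r]&\bullet\ar@(ul,ur)\ar[r]&\cdots}
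\qquad\qquad
\xymatrix@R=1pc{\bullet\ar@(ul,ur)\ar[r]&\bullet\ar[r]\ar[d]&\bullet\ar[r]\ar[d]&\cdots\\
&\bullet\ar@(dl,dr)&\bullet\ar@(dl,dr)}
\]
\medskip

In this note we locate the obstruction for arbitrary countable graphs. Call an isomorphism $f:T_E\to T_F$ \emph{realisable} if it is induced by a graded isomorphism of the stabilised graph groupoids (Definition~\ref{realdef}). For each strongly connected component $C$ of $E$, the monoid $T_C$ is a simple subquotient of $T_E$, and $f$ induces an isomorphism $f_C:T_C\to T_{C'}$ for a component $C'$ of $F$. We prove (Theorem~\ref{main}) that
\[
f\text{ is realisable}\iff f_C\text{ is realisable for every component }C .
\]
The components may be infinite and there may be infinitely many of them. Sinks and infinite emitters are allowed. Thus the way in which the components are joined never gives an obstruction.

The condition on $f_C$ is automatic when $C$ is a cycle. So both forms of the Graded Classification Conjecture hold for \emph{all} countable graphs with disjoint cycles, and the isomorphisms can be chosen to preserve the diagonal (Theorem~\ref{class}). The same is true among graphs whose components are cycles or roses. It fails for uncountable graphs (Example~\ref{uncount}). As consequences, Williams' conjecture holds for graphs with disjoint cycles and for triangular matrices (Corollary~\ref{williams}), and the invariance of the GK-dimension found in \cite{HSV} holds for all graphs (Corollary~\ref{gk}). The case of disjoint cycles in Corollary~\ref{williams} can also be approached by combining \cite{Vas} with \cite{BD}; our proofs use neither paper. We do not determine when $f_C$ is realisable for a general component. That question contains the conjugacy problem for irreducible shifts of finite type.

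For shifts of finite type, the idea that the reducible case is governed by the components and by the realisable automorphisms of their dimension groups goes back to Kim and Roush \cite{KR92}; see also \cite[\S\S3--4]{Boyle}. Our proof is a back-and-forth argument in the manner of Elliott \cite{Ell}. Single edges are lifted using cancellation in $T_F$, as in the fullness theorems of Arnone \cite{Arn} and Va\v s \cite{VasFull}. The main work is to lift a whole component without creating unwanted infinite paths below it.

Section~\ref{sec2} describes $T_E$ by compact open sets of paths and defines the maps $f_C$. Section~\ref{sec3} proves the two theorems on which the back-and-forth argument rests: a suitable partial presentation of the groupoid can always be completed, and a component can be carried from one graph to the other. The main results are in Section~\ref{sec4}.

\subsection{Notations}
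We write $\N=\{0,1,2,\dots\}$, and $\K$ is a field. Graphs are countable except in Example~\ref{uncount} and Corollary~\ref{gk}. Isomorphisms of talented monoids respect the action of $\Z$. Isomorphisms of graded groupoids are homeomorphisms and preserve degrees.

\section{Graphs, monoids and groupoids}\label{sec2}

\subsection{Graphs and their groupoids}
We follow the conventions of \cite{AAS} for a graph $E=(E^0,E^1,r,s)$ and its paths. A vertex is \emph{regular} if it emits a finite, non-zero number of edges. Closed paths have positive length. A \emph{component} of $E$ is a maximal strongly connected subgraph with at least one edge. The graph has \emph{disjoint cycles} if no vertex is the base of two different cycles or, equivalently, if each component is a cycle. A \emph{rose} has one vertex and $n$ loops, where $2\le n\le\infty$.

A \emph{weighting} is a function $d:E^1\to\Z$, extended additively to paths. It is \emph{positive} if every closed path has positive weight. When no weighting is specified, $d=1$.

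The boundary path space $\partial E$ consists of the infinite paths and the finite paths ending at a non-regular vertex. Let $Z(\alpha)$ be the set of boundary paths beginning with $\alpha$. The sets $Z(\alpha\setminus H)=Z(\alpha)\setminus\bigcup_{e\in H}Z(\alpha e)$, for finite $H\subseteq s^{-1}(r(\alpha))$, are compact and form a basis of the topology. Every compact open set is a finite disjoint union of them. For a positive weighting put $X_E=\partial E\times\N\times\Z$ and
\begin{equation}\label{groupoid}
\cK_E=\Big\{\big((\alpha z,i,m),\ d(\alpha)+m-d(\beta)-n,\ (\beta z,j,n)\big)\Big\}\subseteq X_E\times\Z\times X_E ,
\end{equation}
where $r(\alpha)=r(\beta)=s(z)$. We view $(x,k,y)$ as an arrow of \emph{degree} $k$ from $y$ to $x$. A basis of $\cK_E$ is obtained by fixing everything but $z$ and letting $z$ run over a compact open subset of $Z(r(\alpha))$.

We identify $\partial E$ with $\partial E\times\{0\}\times\{0\}$. As $d$ is positive, a triple in \eqref{groupoid} determines $|\alpha|-|\beta|$. So the restriction $\cK_E|_{\partial E}$ is the usual graph groupoid $\cG_E$, graded by $d$. We call $\cK_E$ the \emph{stabilised groupoid}. For $d=1$ the Steinberg algebra of $\cG_E$ is the graded algebra $L_\K(E)$ \cite[Example~3.2]{CS}. Hence that of $\cK_E$ is a graded algebra of finitely supported matrices over $L_\K(E)$, indexed by $\N\times\Z$.

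A \emph{translation} of degree $n$ is a compact open bisection all of whose arrows have degree $n$. We treat it as a homeomorphism from its domain onto its range, labelled by $n$. It is \emph{basic} if it is obtained from \eqref{groupoid} by letting $z$ run over all of $Z(r(\alpha))$. A \emph{permutation} of a compact open set $U$ is a translation of degree zero from $U$ onto $U$.

\subsection{The talented monoid}
For an arbitrary graph, $T_E$ has further generators $q^v_H(i)$, where $v$ is an infinite emitter, $H\subseteq s^{-1}(v)$ is finite and $q^v_\emptyset(i)=v(i)$. The relation in the Introduction is imposed at regular vertices, and
\[
q^v_H(i)=q^v_{H'}(i)+\sum_{e\in H'\setminus H}r(e)(i+1)\qquad (H\subseteq H').
\]
By \cite[Proposition~5.7 and Corollary~5.8]{AHLS}, $T_E$ is cancellative, and it is isomorphic to the monoid $\mathcal V^{\gr}(L_\K(E))$ of graded finitely generated projective modules. The generators correspond to the shifts of the idempotents $v$ and $v-\sum_{e\in H}ee^*$.

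We write $a\le b$ if $b=a+c$ for some $c$. An \emph{ideal} is a $\Z$-invariant submonoid $I$ such that $a\le b\in I$ implies $a\in I$, and $\langle a\rangle$ is the ideal generated by $a$. In the quotient by $I$, elements $a$ and $b$ are identified when $a+i=b+j$ for some $i,j\in I$. For row-finite graphs, the next lemma should be compared with \cite{CGH}.

\begin{lemma}\label{type}
There is a surjection $V\mapsto[V]$ from the compact open subsets of $X_E$ onto $T_E$, additive on disjoint unions, such that $[Z(v)]=v(0)$ and a translation of degree $n$ from $V$ onto $V'$ exists if and only if $[V']={}^n[V]$. Moreover, the following hold for compact open sets.
\begin{enumerate}[\upshape(1)]
\item If $V\subseteq V''$ and $[V]\le c\le[V'']$, then $c=[V']$ for some $V\subseteq V'\subseteq V''$.
\item A translation of degree zero between two subsets of $U$ extends to a permutation of $U$.
\item The relation $\le$ is a partial order. If $a_i\le b_j$ for $i,j\in\{1,2\}$, then there is $c$ with $a_i\le c\le b_j$ for all $i,j$.
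\end{enumerate}
\end{lemma}

\begin{proof}
Compact open sets modulo translations of degree zero form a monoid $M$ under disjoint union, and $\Z$ acts on $M$ by shifting the last coordinate. The classes of $Z(v)\times\{(0,i)\}$ and $Z(v\setminus H)\times\{(0,i)\}$ generate $M$ and satisfy the relations of $T_E$. This gives an equivariant surjection $T_E\to M$. Characteristic functions give a homomorphism $M\to\mathcal V^{\gr}(L_\K(E))$, and the composite is the isomorphism quoted above. Hence $T_E\cong M$. Shifting the last coordinate by $n$ is a translation of degree $n$, so the first assertion follows.

In particular only $\emptyset$ has class $0$, and a set of class $a+b$ splits into sets of classes $a$ and $b$. In (1), write $c=[V]+a$ and $[V'']=c+b$, and split $V''\setminus V$, which has class $a+b$ by cancellation. In (2), the complements of the domain and of the range have the same class. Finally, $T_E$ is conical and cancellative, and intersecting two partitions of a set shows that it has refinement. This gives (3) by \cite[Proposition~2.1]{Good}.
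\end{proof}

It is convenient to make all vertices regular by a weighted version of the desingularisation of \cite{DT}. At each non-regular vertex $v$ attach a tail $v=v_0\to v_1\to\cdots$ of edges of weight $0$. If $v$ is an infinite emitter with edges $e_0,e_1,\dots$, move the source of $e_i$ to $v_i$, keeping its weight $1$. The resulting graph $\widetilde E$ has a positive weighting with $d\ge0$. Replace each $e_i$ by the path from $v$ along the tail and then through $e_i$, and continue a finite boundary path along the tail at its end. This identifies $X_E$ with the open set of points of $X_{\widetilde E}$ whose path starts in $E^0$, and identifies $\cK_E$ with the restriction of $\cK_{\widetilde E}$ to that set. Every compact open subset of $X_{\widetilde E}$ has a translate of degree zero in $X_E$. So it has a class in $T_E$, and Lemma~\ref{type} holds for $X_{\widetilde E}$.

From now on $E$ and $F$ are graphs, and we write
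\[
X=X_{\widetilde E},\qquad \cK=\cK_{\widetilde E},\qquad X'=X_{\widetilde F},\qquad \cK'=\cK_{\widetilde F}.
\]
In $X$ and $X'$ all paths are infinite, every compact open set is a finite disjoint union of translates of sets $Z(v)$, and every translation is a finite union of basic ones.

\begin{deff}\label{realdef}
Let $f:T_E\to T_F$ be an isomorphism and let $W\subseteq X$, $W'\subseteq X'$ be open. An isomorphism $\theta:\cK|_W\to\cK'|_{W'}$ \emph{induces} $f$ if $[\theta(V)]=f[V]$ for every compact open $V\subseteq W$. We call $f$ \emph{realisable} if it is induced by an isomorphism $\cK_E\to\cK_F$.
\end{deff}

Let $\Sigma(W)$ be the set of classes of compact open subsets of $W$. Thus $\Sigma_E:=\Sigma(\partial E)$ consists of the elements lying below a finite sum of distinct vertices. When $E^0$ and $F^0$ are finite, $f(\Sigma_E)=\Sigma_F$ says that $f$ preserves the class of the identity.

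\begin{lemma}\label{scale}
Suppose $f$ is induced by $\theta:\cK|_W\to\cK'|_{W'}$, where $W$ meets every orbit. If $W_1\subseteq X$ and $W_1'\subseteq X'$ are open and $f(\Sigma(W_1))=\Sigma(W_1')$, then $f$ is induced by an isomorphism $\cK|_{W_1}\to\cK'|_{W_1'}$. In particular $f$ is realisable.
\end{lemma}

\begin{proof}
Let $V\subseteq W_1$ and $V'\subseteq W_1'$ be compact open with $f[V]=[V']$. By the hypothesis and Lemma~\ref{type}(1), any compact open enlargement of $V$ in $W_1$ can be matched by an enlargement of $V'$ in $W_1'$, and conversely. Enlarging alternately, we get countable partitions $W_1=\bigsqcup V_n$ and $W_1'=\bigsqcup V_n'$ into compact open sets with $f[V_n]=[V_n']$. After refining both, there are translations $A_n$ from $V_n$ into $W$. By Lemma~\ref{type} there is a translation $A'_n$, of the same degree as $A_n$, from $V_n'$ onto $\theta(A_nV_n)$. The required isomorphism sends an arrow $g$ from $V_n$ to $V_m$ to $(A_m')^{-1}\theta(A_mgA_n^{-1})A_n'$. For the last assertion take $W_1=X_E$ and $W_1'=X_F$.
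\end{proof}

\subsection{Components and simple subquotients}
The vertices of a component $C$ of $E$ lie in a component $\widehat C$ of $\widetilde E$, and $C\mapsto\widehat C$ is a bijection. A vertex of $\widetilde E$ is \emph{below} $\widehat C$ if it is outside $\widehat C$ and can be reached from $\widehat C$. Let
\begin{align*}
Y_C&=\{x\in X\mid\text{the path of $x$ eventually stays in $\widehat C$}\},\\
O_C&=\{x\in X\mid\text{the path of $x$ visits a vertex below $\widehat C$}\}.
\end{align*}
These sets are disjoint and invariant, and $O_C$ and $Y_C\cup O_C$ are open. So
\[
I_C=\Sigma(O_C)\quad\text{and}\quad J_C=\Sigma(Y_C\cup O_C)
\]
are ideals of $T_E$. By invariance, $[V]\in I_C$ if and only if $V\subseteq O_C$, and similarly for $J_C$.

The space $X_C$ is the open subset of $Y_C$ consisting of the points whose path starts in $C^0$, and $\cK|_{X_C}=\cK_C$. Every orbit in $Y_C$ is dense in $Y_C$, and every compact open subset of $Y_C$ has a translate of degree zero in $X_C$. So such a subset has a class in $T_C$, and Lemma~\ref{type} holds for the groupoid $\cK|_{Y_C}$.

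\begin{lemma}\label{comp}
Let $C$ be a component of $E$, and let $V,V'\subseteq Y_C\cup O_C$ be compact open.
\begin{enumerate}[\upshape(1)]
\item If $V$ meets $Y_C$, then $\langle[V]\rangle=J_C$. Thus $I_C$ is the largest proper ideal of $J_C$.
\item A translation $B$ of degree zero in $\cK|_{Y_C}$ from $V\cap Y_C$ onto $V'\cap Y_C$ extends to a translation of degree zero in $\cK$ from some $V_0\subseteq V$ onto some $V_0'\subseteq V'$.
\item The map $[V]\mapsto[V\cap Y_C]$ induces an isomorphism $J_C/I_C\cong T_C$.
\item For an isomorphism $f:T_E\to T_F$ there is a bijection $C\mapsto C'$ between the components of $E$ and $F$ with $f(J_C)=J_{C'}$ and $f(I_C)=I_{C'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $V$ contains a translate of $Z(v)$ for some $v$ in $\widehat C$, and hence a translate of $Z(w)$ for each $w$ in or below $\widehat C$. The classes of these sets generate $J_C$.

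(2) Cover $B$ by translations $B_1,\dots,B_k$ of degree zero in $\cK$, with domains in $V$ and ranges in $V'$, whose restrictions to $Y_C$ lie in $B$. Delete from $B_i$ each arrow which has the same source or the same range as an arrow of an earlier $B_j$. The union of what remains is a translation containing $B$.

(3) The map is an equivariant surjective homomorphism vanishing on $I_C$. If $V$ and $V'$ have the same image, then (2) gives $[V]+[V'\setminus V_0']=[V']+[V\setminus V_0]$, and the added terms lie in $I_C$.

(4) Put $J=f(J_C)$ and $I=f(I_C)$. Say that a vertex $w$ of $\widetilde F$ lies in an ideal if $[Z(w)]$ does; then so does every vertex reached from $w$. Take $v\in C^0$, so that $v(n)\le v(0)$ for some $n\geq1$. If $U\subseteq X'$ has class $f(v(0))$, there is therefore a translation $t$ of degree $n$ from $U$ into $U$. As $[U]\in J$, there is $l$ such that on the path of any point of $U$ all vertices after the $l$-th lie in $J$. As $[U]\notin I$, compactness gives $x\in U$ whose path has no vertex in $I$. The same then holds for each $t^kx$.

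Write $t$ as a finite union of basic translations. These involve a finite set of edges, and any product of them is empty or is a basic translation involving only those edges. Since $t^k$ has degree $kn$ and $d\ge0$, the path of $t^kx$ begins with a path in this finite set of edges whose length tends to infinity with $k$. For large $k$ it repeats a vertex $w$ after position $l$. Thus $w$ lies in $\widehat{C'}$ for a component $C'$ of $F$, and $[Z(w)]\in J\setminus I$. By (1), $J=\langle[Z(w)]\rangle=J_{C'}$ and $I=I_{C'}$. The ideal $J_C$ determines $I_C$, hence $Y_C$, hence $C$. Applying the same argument to $f^{-1}$ shows that $C\mapsto C'$ is a bijection.
\end{proof}

We denote by $f_C:T_C\to T_{C'}$ the isomorphism given by (3) and (4).

\section{Presenting the groupoid of a graph}\label{sec3}

\subsection{Families and presentations}
We shall realise $f$ by finding one weighted graph which presents both $\cK$ and $\cK'$. In the next definition $Y$ is either $X$ or one of the sets $Y_C$.

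\begin{deff}
Let $\Gamma$ be a row-finite weighted graph. A \emph{family} $(U,S)$ over $\Gamma$ in $\cK|_Y$ consists of non-empty compact open sets $U_v\subseteq Y$, for $v\in\Gamma^0$, and translations $S_e$ of degree $d(e)$ from $U_{r(e)}$ into $U_{s(e)}$, for $e\in\Gamma^1$. Distinct edges with the same source must give disjoint ranges. For a path $\alpha$, let $S_\alpha$ be the product of the $S_e$ along $\alpha$, and let $U_\alpha$ be its range. The \emph{gap} at $v$ is the compact open set
\[
D_v=U_v\setminus\bigcup_{s(e)=v}U_e .
\]
The family is a \emph{presentation} of $\cK|_Y$ if
\begin{enumerate}
\item[(P1)] all gaps are empty, and $\bigcup_vU_v$ meets every orbit in $Y$;
\item[(P2)] for all $v,w\in\Gamma^0$, each translation with range in $U_v$ and domain in $U_w$ is a union of translations $S_\alpha S_\beta^{-1}$ with $s(\alpha)=v$, $s(\beta)=w$ and $r(\alpha)=r(\beta)$.
\end{enumerate}
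\end{deff}

The union in (P2) can be taken finite, by compactness. We do not require the sets $U_v$ to be disjoint. They can be replaced by any translates of degree zero if the $S_e$ are conjugated accordingly, and in this way they can be made disjoint.

For paths with a common source, the sets $U_\alpha$ are nested or disjoint. So each $x\in U_v$ has a unique \emph{itinerary} starting at $v$. This is either a finite path $\alpha$ with $x\in S_\alpha D_{r(\alpha)}$, or an infinite path $z$ with $x\in U_{z|n}$ for all $n$. Here $z|n$ is the initial segment of length $n$.

In a presentation, (P2) applied to identity translations shows that the $U_\alpha$ with $s(\alpha)=v$ form a basis of $U_v$. Hence $\bigcap_nU_{z|n}$ is a single point for each infinite path $z$.

\begin{lemma}\label{common}
Let $f:T_E\to T_F$ be an isomorphism. Suppose that $(U,S)$ and $(U',S')$ are presentations of $\cK$ and $\cK'$ over the same positively weighted graph $\Gamma$, and that $f[U_v]=[U'_v]$ for all $v$. Then $f$ is realisable.
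\end{lemma}

\begin{proof}
We may assume that the $U_v$ are disjoint, with union $W$, and that the $U'_v$ are disjoint, with union $W'$. Sending $z$ to the point of $\bigcap_nU_{z|n}$ is a homeomorphism $\iota:\partial\Gamma\to W$. The map $(y,k,z)\mapsto(\iota y,k,\iota z)$ is an injective homomorphism $\cG_\Gamma\to\cK|_W$ which takes the basic translations onto the sets $S_\alpha S_\beta^{-1}$. By (P2) it is an isomorphism. Likewise $\cG_\Gamma\cong\cK'|_{W'}$. The resulting isomorphism $\cK|_W\to\cK'|_{W'}$ sends $U_\alpha$ to $U'_\alpha$. Every compact open subset of $W$ is a finite disjoint union of sets $U_\alpha$, so this isomorphism induces $f$. Now apply Lemma~\ref{scale}.
\end{proof}

\subsection{Collars and frames}

\begin{deff}
A \emph{collar} of a component $C$ of $E$ is a family in $\cK$ over a strongly connected, positively weighted graph such that
\begin{enumerate}
\item[(C1)] each $U_v$ lies in $Y_C\cup O_C$, and the restriction of the family to $Y_C$ is a presentation of $\cK|_{Y_C}$;
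\item[(C2)] every point of $U_v\cap O_C$ has a finite itinerary.
\end{enumerate}
A family in $\cK$ over $\Gamma$ is a \emph{frame} if $\Gamma$ has finitely many components, the families over these are collars of distinct components of $E$, and only finitely many vertices and edges of $\Gamma$ lie outside them.
\end{deff}

The gaps of a collar lie in $O_C$. For an infinite path $z$ in a collar, $\bigcap_nU_{z|n}$ lies in $Y_C$ by (C2), and so it is a single point by (C1).

Any subgraph of $\widetilde E$ carries the \emph{standard family}, given by $U_v=Z(v)$ and $S_e(z)=ez$. Over $\widehat C$ this is a collar, the \emph{standard collar} of $C$.

\begin{thm}\label{extend}
A frame over $\Gamma$ extends to a presentation of $\cK$ over a graph $\Gamma^+\supseteq\Gamma$. The components of $\Gamma^+$ are those of $\Gamma$, together with components disjoint from $\Gamma$ which carry the standard collars of the remaining components of $E$.
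\end{thm}

\begin{proof}
Let $\cC$ be the finite set of components of $E$ which have a collar in the frame, and let $\Delta_C\subseteq\Gamma$ be the graph of the collar of $C\in\cC$. Let $N$ be obtained from $\widetilde E$ by deleting the vertices of all $\widehat C$, $C\in\cC$, and the edges incident to them. We start from the family over the disjoint union $\Gamma\sqcup N$ which is standard on $N$, and we fill its gaps.

A \emph{tile of type $w$} is a translate, of any degree, of $U_w$, where $w$ is a vertex of $N$ or of some $\Delta_C$. For a compact open $V\subseteq X$ put
\[
\rho(V)=\{C\in\cC\mid V\cap Y_C\ne\emptyset\}.
\]
This set is unchanged when $V$ is translated.

Let $C\in\cC$ and let $v$ be a vertex of $\widehat C$. We claim that $Z(v)\cap Y_C$ is covered by finitely many disjoint tiles which lie in $Z(v)$ and have types in $\Delta_C$. By (C1), this compact set is covered by finitely many disjoint compact open sets $V_i\subseteq Z(v)$ admitting translations $A_i$ into sets $U_{w_i}$, with $w_i$ in $\Delta_C$. Each point of $A_iV_i\cap Y_C$ has a neighbourhood $U_\alpha\subseteq A_iV_i$, where $\alpha$ is a path in $\Delta_C$ starting at $w_i$. Take a finite subcover, keep its maximal members and apply $A_i^{-1}$. This proves the claim.

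It follows by induction on $|\rho(V)|$ that every compact open $V$ is a finite disjoint union of tiles. Indeed, split $V$ into translates of sets $Z(v)$. Those with $v$ in $N$ are tiles. From each of the others remove the tiles given by the claim; what is left has smaller $\rho$.

Now tile every gap. The gap at a vertex of $N$ is a disjoint union of sets $Z(e)$ with $r(e)$ in some $\widehat C$, $C\in\cC$. For such a set we apply the claim first, so that each of its tiles has type in $\Delta_C$ or misses $Y_C$. For each tile of type $w$ in the gap at $v$, add an edge $e$ from $v$ to $w$. Let $S_e$ be a translation from $U_w$ onto that tile, and let $d(e)$ be its degree. This gives a family over a row-finite graph $\Gamma^+$ which satisfies (P1).

Next we show that
\begin{equation}\label{ends}
\text{every infinite path of $\Gamma^+$ eventually stays in $N$ or in one $\Delta_C$.}
\end{equation}
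The sets $\rho(U_v)$ decrease weakly along edges, so we may assume that they are constant along the path. An edge which starts in $\Delta_C$ but does not belong to $\Delta_C$ removes $C$ from $\rho$. So if the path meets some $\Delta_C$, it stays there. Suppose it meets none. An edge which starts in $N$ but does not belong to $N$ either ends in some $\Delta_C$ or decreases $\rho$ strictly. So if the path meets $N$, it stays there. Otherwise it uses none of the added edges, and is an infinite path of $\Gamma$ avoiding all components of $\Gamma$. This is impossible in a frame, and \eqref{ends} follows.

Applied to periodic paths, \eqref{ends} shows that every closed path lies in $N$ or in some $\Delta_C$. This gives the assertion on components. It also follows from \eqref{ends} that $\bigcap_nU_{z|n}$ is a single point for every infinite path $z$ of $\Gamma^+$.

To check (P2), let $g=(x,k,y)$ belong to a translation $B$ with range in $U_v$ and domain in $U_w$. Choose initial segments $\alpha_0$ and $\beta_0$ of the itineraries of $x$ and $y$ after which each itinerary stays in one of the subgraphs in \eqref{ends}. A point with an infinite itinerary in $\Delta_C$ lies in $Y_C$. A point with an infinite itinerary $z$ in $N$ is $z$ itself, and lies in no $Y_C$ with $C\in\cC$. The sets $Y_C$ are disjoint and invariant, so the two itineraries end in the same subgraph. By (C1), or by the definition of $\cK$, the arrow $S_{\alpha_0}^{-1}gS_{\beta_0}$ lies in some $S_{\alpha_1}S_{\beta_1}^{-1}$, with $\alpha_1$ starting at $r(\alpha_0)$ and $\beta_1$ at $r(\beta_0)$. Hence $g\in S_\alpha S_\beta^{-1}$ for $\alpha=\alpha_0\alpha_1$ and $\beta=\beta_0\beta_1$. Prolong both paths along the itinerary of $S_\beta^{-1}y$. The domains then shrink to $y$, so eventually $g\in S_\alpha S_\beta^{-1}\subseteq B$.
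\end{proof}

\subsection{Transporting a collar}
The rest of this section proves the following theorem.

\begin{thm}\label{collar}
Let $f:T_E\to T_F$ be an isomorphism, and let $C$ be a component of $E$ such that $f_C$ is realisable. Then $C'$ has a collar $(U,S)$ in $\cK'$ over the weighted graph $\widehat C$ with $[U_v]=f[Z(v)]$ for all $v$.
\end{thm}

Write $\Delta=\widehat C$, $Y=Y_{C'}$ and $O=O_{C'}$. Fix pairwise disjoint compact open sets $U_v\subseteq X'$, $v\in\Delta^0$, with $[U_v]=f[Z(v)]$. They lie in $Y\cup O$. All families below are over $\Delta$ and use these sets. Let $b_v\in I_C$ be the class of the gap at $v$ in the standard collar of $C$. By cancellation, any such family has $[D_v]=f(b_v)$, and so $D_v\subseteq O$.

\begin{lemma}\label{lift}
There is a family $(U,S)$ satisfying \textup{(C1)}.
\end{lemma}

\begin{proof}
Restrict the standard collar of $C$ to $Y_C$, move it into $X_C$ by translations of degree zero, and apply an isomorphism $\cK_C\to\cK_{C'}$ inducing $f_C$. We get a presentation $(\bar U,\bar S)$ of $\cK'|_Y$ over $\Delta$. The definition of $f_C$ gives $[\bar U_v]=[U_v\cap Y]$, so we may assume $\bar U_v=U_v\cap Y$.

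Since $[U_v]=f(b_v)+\sum_{s(e)=v}{}^{d(e)}[U_{r(e)}]$, with $e$ running over edges of $\Delta$, Lemma~\ref{type} gives some family $(U,S^0)$. Its gaps miss $Y$, so $\bigcup_{s(e)=v}\bar S_e(S^0_e|_Y)^{-1}$ is a permutation of $U_v\cap Y$. By Lemmas~\ref{comp}(2) and \ref{type}(2), it extends to a permutation $u_v$ of $U_v$. The translations $S_e=u_{s(e)}S^0_e$ restrict to the $\bar S_e$.
\end{proof}

It remains to arrange (C2). Put $\Omega_v=U_v\cap O$ and $\Omega_\Lambda=\bigcup_{v\in\Lambda}\Omega_v$ for $\Lambda\subseteq\Delta^0$, and let $\Omega=\Omega_{\Delta^0}$. A family defines a local homeomorphism $\sigma$ from the complement of the gaps in $\Omega$ to $\Omega$, equal to $S_e^{-1}$ on $U_e\cap O$. The \emph{trajectory} of $x$ is the sequence $x,\sigma x,\sigma^2x,\dots$, which stops if it reaches a gap. Condition (C2) says that all trajectories are finite.

A compact open set $P\subseteq\Omega$ is \emph{settled} if the trajectory of each of its points is finite and lies in $P$. We write $P_w=P\cap\Omega_w$. If all points of a compact open set have finite trajectories, then their lengths are bounded by compactness, and the union of these trajectories is settled.

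Let $u$ be a permutation of $U_w$ which is the identity outside a compact open subset of $\Omega_w$. The \emph{twist at $w$} by $u$ replaces $S_e$ by $uS_e$ for all edges with $s(e)=w$. It preserves (C1). It replaces $\sigma$ by $\sigma u^{-1}$ on $\Omega_w$ and does not change $\sigma$ elsewhere. The twist \emph{fixes} a settled set $P$ if $u$ is the identity on $P_w$. In that case the trajectories of points of $P$ do not change.

We choose twists by studying first returns. Fix $w\in\Lambda\subseteq\Delta^0$. A point of $\Omega_w$ \emph{escapes} if its trajectory stops or leaves $\Omega_\Lambda$. Let $R$ be the open set of points of $\Omega_w$ which escape before any return to $\Omega_w$. Let $\cA$ be the set of closed paths at $w$ whose intermediate vertices lie in $\Lambda\setminus\{w\}$. The sets $R$ and $S_\alpha\Omega_w$, $\alpha\in\cA$, are pairwise disjoint. For a compact open $R_0\subseteq R$ and a finite $\cA_0\subseteq\cA$, define
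\[
\Phi(V)=R_0\cup\bigcup_{\alpha\in\cA_0}S_\alpha V,\qquad
\varphi(a)=[R_0]+\sum_{\alpha\in\cA_0}{}^{d(\alpha)}a ,
\]
where $V\subseteq\Omega_w$ is compact open and $a\in T_F$. Both maps are monotone, and $[\Phi(V)]=\varphi[V]$. The phrase ``for large $\Phi$'' means for all sufficiently large $R_0$ and $\cA_0$.

If $P$ is settled and $V\subseteq\Omega_w$ is compact open, then for large $\Phi$
\begin{equation}\label{large}
P_w\subseteq\Phi(P_w),\qquad\text{and}\qquad [V]\le\varphi^k(0)\ \text{ for some }k .
\end{equation}
The first statement follows by compactness from $P_w\subseteq R\cup\bigcup_{\alpha\in\cA}S_\alpha P_w$. For the second, $f^{-1}[V]$ lies in $I_C$ and below $[Z(w)]$, so it is the class of a compact open subset of $Z(w)\cap O_C$. The paths in that subset leave $\widehat C$ within a bounded number of steps. Hence for some $l$, with $\alpha$ running over the paths of $\Delta$ from $w$ of length at most $l$,
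\[
[V]\le\sum_\alpha{}^{d(\alpha)}f(b_{r(\alpha)})=\Big[\bigsqcup_\alpha S_\alpha D_{r(\alpha)}\Big].
\]
The compact set on the right consists of escaping points. The open sets $\Phi^k(\emptyset)$ increase with $\Phi$ and $k$, and they cover the escaping points. This proves \eqref{large}.

In the next three lemmas, a family satisfying (C1) and a settled set $P$ are given.

\begin{lemma}\label{rewire}
Let $P_w=L_0\subseteq L_1\subseteq\dots\subseteq L_n$ be compact open subsets of $\Omega_w$ with $L_0\subseteq\Phi(L_0)$ and $[L_{j+1}]\le\varphi[L_j]$ for $j<n$. Then there is a twist at $w$ fixing $P$ after which every point of $L_n$ escapes. Its permutation is the identity outside $L_n\cup\Phi(L_n)$.
\end{lemma}

\begin{proof}
We construct a translation $t$ of degree zero, starting with the identity on $L_0$. Suppose $t$ is defined on $L_j$ and $tL_j\subseteq\Phi(L_j)$. Cancellation gives $[L_{j+1}\setminus L_j]\le[\Phi(L_j)\setminus tL_j]$. So $t$ extends to $L_{j+1}$ with $tL_{j+1}\subseteq\Phi(L_j)\subseteq\Phi(L_{j+1})$. Having reached $L_n$, extend $t$ to a permutation of $L_n\cup\Phi(L_n)$ by Lemma~\ref{type}(2), and then by the identity to $U_w$.

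Twist by $u=t^{-1}$. From its first step until its first return to $\Omega_w$, the new trajectory of $x\in\Omega_w$ agrees with the old trajectory of $tx$. So a point of $L_{j+1}$ now escapes or returns to $L_j$. The points of $L_0$ still have finite trajectories, and the lemma follows by induction on $j$.
\end{proof}

\begin{lemma}\label{settle}
Let $V\subseteq\Omega_w$ be compact open. There is a twist at $w$ fixing $P$ after which all points of $V$ have finite trajectories.
\end{lemma}

\begin{proof}
Take $\Lambda=\Delta^0$, so that a point escapes precisely when its trajectory is finite. By \eqref{large}, choose $\Phi$ and $k$ with $P_w\subseteq\Phi(P_w)$ and $[V\cup P_w]\le\varphi^k(0)$. The sets $\Phi^j(P_w)$ increase with $j$, and
\[
[V\cup P_w]\le\varphi^k[P_w]\le[V\cup\Phi^k(P_w)].
\]
Lemma~\ref{type}(1) gives a set $L_k\supseteq V\cup P_w$ in $\Omega_w$ of class $\varphi^k[P_w]$, and then a chain $P_w=L_0\subseteq\dots\subseteq L_k$ with $[L_j]=\varphi^j[P_w]$. Apply Lemma~\ref{rewire}.
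\end{proof}

The twist in Lemma~\ref{settle} may create infinite trajectories elsewhere. The next lemma removes all of those which stay over a given finite set of vertices.

\begin{lemma}\label{untrap}
Let $\Lambda$ be finite and $w\in\Lambda$. Suppose that no infinite trajectory lies in $\Omega_{\Lambda\setminus\{w\}}$. Then there is a twist at $w$ fixing $P$ after which no infinite trajectory lies in $\Omega_\Lambda$.
\end{lemma}

\begin{proof}
We first find a compact open set $L$, with $P_w\subseteq L\subseteq\Omega_w$, such that
\begin{enumerate}[\upshape(i)]
\item $L\subseteq\Phi(L)$ for large $\Phi$;
\item every infinite trajectory lying in $\Omega_\Lambda$ meets $L$.
\end{enumerate}
For $x=(z,i,m)\in O$ put $h(x)=m+d(\mu)$, where $\mu$ is the shortest initial segment of $z$ ending below $\widehat{C'}$. The function $h$ is locally constant. It is bounded below on $\Omega_\Lambda$, since $d\ge0$ on $\widetilde F$ and $\bigcup_{v\in\Lambda}U_v$ is compact.

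There are finitely many edges $e$ of $\Delta$ with both ends in $\Lambda$. Write each corresponding $S_e$ as a finite union of basic translations $(\beta z,j,n)\mapsto(\alpha z,i,m)$. As the domain of $S_e$ lies in $Y\cup O$, we may take $r(\alpha)$ in or below $\widehat{C'}$. Let $Q$ be the union of $P_w$ and the ranges of those pieces for which $r(\alpha)$ is below $\widehat{C'}$. It is a compact open subset of $\Omega_\Lambda$. For the other pieces no vertex of $\alpha$ or $\beta$ is below $\widehat{C'}$. Hence, for these edges $e$,
\[
h(\sigma x)=h(x)-d(e)\qquad\text{whenever } x\in (U_e\cap O)\setminus Q .
\]
The weight of a path with vertices in $\Lambda$ tends to infinity with its length, because $\Lambda$ is finite and the weighting is positive. So every infinite trajectory in $\Omega_\Lambda$ meets $Q$. Also $h$ is bounded on the compact set $\sigma(Q)$, so a trajectory starting in $Q$ spends a bounded number of consecutive steps in $\Omega_\Lambda\setminus Q$ before it first returns to $Q$, stops or leaves $\Omega_\Lambda$. The points which can be reached from $Q$ without leaving $\Omega_\Lambda$ can therefore be reached from $Q$ in a bounded number of steps, and they form a compact open set containing $Q$. Let $L$ be its intersection with $\Omega_w$. By hypothesis, an infinite trajectory in $\Omega_\Lambda$ visits $\Omega_w$ infinitely often. This gives (ii). It also gives $L\subseteq R\cup\bigcup_{\alpha\in\cA}S_\alpha L$, and (i) follows by compactness.

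Put $b=[L]$. Choose $\Phi$ and $k$ with $P_w\subseteq\Phi(P_w)$, $L\subseteq\Phi(L)$ and $b\le\varphi^k(0)$. We construct elements
\begin{equation}\label{chain}
[P_w]=c_0\le c_1\le\dots\le c_{2k}=\varphi^k(b)\qquad\text{with}\qquad c_{j+1}\le\varphi(c_j).
\end{equation}
For $j\le k$ put $c_j=\varphi^j[P_w]$. Then $b\le c_k\le\varphi^k(b)$ and $c_k\le\varphi(c_k)$. Suppose that $0\le j<k$ and that $c=c_{k+j}$ satisfies
\[
\varphi^j(b)\le c\le\varphi^k(b),\qquad c\le\varphi(c).
\]
Since $b\le\varphi(b)$, both $c$ and $\varphi^{j+1}(b)$ lie below both $\varphi(c)$ and $\varphi^k(b)$. By Lemma~\ref{type}(3), choose $c_{k+j+1}$ between these two pairs. Then $c_{k+j+1}\le\varphi(c)\le\varphi(c_{k+j+1})$, so the induction continues. It ends with $c_{2k}=\varphi^k(b)$.

By Lemma~\ref{type}(1), the elements \eqref{chain} are the classes of a chain of compact open sets $P_w=L_0\subseteq\dots\subseteq L_{2k}=\Phi^k(L)$. Apply Lemma~\ref{rewire}. Its permutation $u$ preserves the set $M=\Phi(L_{2k})\supseteq L_{2k}\supseteq L$ and is the identity outside $M$. For $x\in M$ we have $u^{-1}x\in\Phi(L_{2k})$, so after the twist $x$ escapes or returns to $L_{2k}$. In either case it escapes. An infinite trajectory in $\Omega_\Lambda$ for the new family must therefore avoid $M$. It is then a trajectory for the old family which avoids $L$, contrary to (ii).
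\end{proof}

\begin{proof}[Proof of Theorem~\ref{collar}]
Start with the family of Lemma~\ref{lift}. List the vertices of $\Delta$ as $w_1,w_2,\dots$ and put $\Lambda_n=\{w_1,\dots,w_n\}$. If $\Delta$ is finite, apply Lemma~\ref{untrap} to $w_n\in\Lambda_n$ for $n=1,2,\dots$ in turn, with $P=\emptyset$. This removes all infinite trajectories.

If $\Delta$ is infinite, cover $\Omega$ by compact open subsets $V_1,V_2,\dots$. We construct families and settled sets $\emptyset=P^0\subseteq P^1\subseteq\cdots$ such that, after stage $n$, no infinite trajectory lies in $\Omega_{\Lambda_n}$ and $V_n\subseteq P^n$.

At stage $n$, first apply Lemma~\ref{untrap} to $w_n\in\Lambda_n$, fixing $P^{n-1}$. By compactness there is then a compact open $V\subseteq\Omega\setminus\Omega_{\Lambda_n}$ such that each trajectory starting in $V_n$ either stops without leaving $\Omega_{\Lambda_n}$, or has its first point outside $\Omega_{\Lambda_n}$ in $V$. The set $V$ meets finitely many $\Omega_w$. Apply Lemma~\ref{settle} to these sets $V\cap\Omega_w$ one at a time, each time adding their trajectories to the settled set. These twists are at vertices outside $\Lambda_n$, so they do not change $\sigma$ on $\Omega_{\Lambda_n}$. All points of $V_n$ now have finite trajectories. Add these trajectories to the settled set to obtain $P^n$.

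No twist occurs at $w_n$ after stage $n$. So each $S_e$ is eventually constant, and the limit family satisfies (C1). The trajectories of points of $P^n$ do not change after stage $n$, and $\bigcup_nP^n=\Omega$. Hence it also satisfies (C2).
\end{proof}

\section{Classification via the talented monoid}\label{sec4}

We can now reduce the realisation problem to the components.

\begin{thm}\label{main}
Let $E$ and $F$ be countable graphs and let $f:T_E\to T_F$ be an isomorphism of $\Z$-monoids. The following are equivalent.
\begin{enumerate}[\upshape(1)]
\item $f$ is realisable;
\item $f_C:T_C\to T_{C'}$ is realisable for every component $C$ of $E$.
\end{enumerate}
If these conditions hold, then $L_\K(E)$ and $L_\K(F)$ are graded Morita equivalent. If moreover $f(\Sigma_E)=\Sigma_F$, then $f$ is induced by an isomorphism $\cG_E\to\cG_F$, and hence by a graded $*$-isomorphism $L_\K(E)\to L_\K(F)$ which preserves the diagonal $\operatorname{span}\{\alpha\alpha^*\}$.
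\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2) Let $\theta:\cK_E\to\cK_F$ induce $f$. The sets $O_C$ and $Y_C\cup O_C$ are the unions of the compact open sets with classes in $I_C$ and $J_C$, respectively. So $\theta$ maps $Y_C\cap X_E$ onto $Y_{C'}\cap X_F$, and it acts as $f_C$ on the classes of their compact open subsets. Take a non-empty compact open $W\subseteq X_C$. It meets every orbit of $\cK_C$. Restrict $\theta$ to $\cK_C|_W$, conjugate by a translation of degree zero from $\theta(W)$ into $X_{C'}$, and apply Lemma~\ref{scale} to the graphs $C$ and $C'$.

(2) $\Rightarrow$ (1) A \emph{matched pair} consists of frames $(U,S)$ in $\cK$ and $(U',S')$ in $\cK'$ over one weighted graph $\Gamma$, with $f[U_v]=[U'_v]$ for all $v$. By Lemma~\ref{comp}(1), a component of $\Gamma$ which carries a collar of $C$ in the first frame carries a collar of $C'$ in the second. We claim that a matched pair can be extended so as to accomplish any one of the following tasks.
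\begin{enumerate}[\upshape(a)]
\item Given a non-empty compact open $V\subseteq X$, have a vertex $v$ with $U_v=V$.
\item Given $v\in\Gamma^0$, make the gap $D_v$ empty.
\item Given $v,w\in\Gamma^0$ and a translation $B$ with range in $U_v$ and domain in $U_w$, express $B$ as in (P2).
\end{enumerate}
For (a), add an isolated vertex $v$, put $U_v=V$, and let $U'_v$ be any compact open set of class $f[V]$.

For (b) and (c), extend $(U,S)$ to a presentation over $\Gamma^+$ by Theorem~\ref{extend}. Finitely many vertices and edges of $\Gamma^+$ suffice for the task. Let $\Gamma_1$ be obtained by adding them to $\Gamma$, together with all components of $\Gamma^+$ which they meet. The family over $\Gamma_1$ is a frame, and we must extend $(U',S')$ to $\Gamma_1$. Each new component is disjoint from $\Gamma$ and carries the standard collar of some $C$. Over it we use the collar of $C'$ given by Theorem~\ref{collar}. For each other new vertex $v$, choose $U'_v$ of class $f[U_v]$. The remaining new edges $e$ are added one at a time. Let $D$ and $D'$ be the gaps at $s(e)$ in the two families just before $e$ is added. Then $U_e\subseteq D$, and $[D']=f[D]$ by cancellation. Hence ${}^{d(e)}[U'_{r(e)}]\le[D']$, and Lemma~\ref{type} gives a translation $S'_e$ of degree $d(e)$ from $U'_{r(e)}$ into $D'$. The result is a matched pair over $\Gamma_1$, which proves the claim.

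Condition (2) also holds for $f^{-1}$, so the corresponding tasks for $(U',S')$ can be accomplished as well. There are only countably many compact open sets and translations, so each matched pair poses countably many tasks. Starting with the empty pair, we can therefore form an increasing sequence of matched pairs in which every task posed at some stage, on either side, is accomplished at a later stage. Let $\Gamma_\infty$ be the union of their graphs. It is row-finite, since no edge can be added at a vertex whose gap is empty. Its weighting is positive, since each closed path lies in a collar. By (a), (b) and (c), the two families over $\Gamma_\infty$ are presentations of $\cK$ and $\cK'$. Lemma~\ref{common} now shows that $f$ is realisable.

An isomorphism $\cK_E\cong\cK_F$ gives a graded isomorphism of Steinberg algebras. These are graded matrix algebras over $L_\K(E)$ and $L_\K(F)$, so the latter are graded Morita equivalent. If $f(\Sigma_E)=\Sigma_F$, apply Lemma~\ref{scale} with $W_1=\partial E$ and $W'_1=\partial F$, and pass to Steinberg algebras. The diagonal is the subalgebra of functions supported on the unit space, so it is preserved.
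\end{proof}

For the simplest components, condition (2) always holds.

\begin{lemma}\label{easy}
Let $C$ and $C'$ be strongly connected graphs, each with at least one edge. If $C$ is a cycle, or if $C$ and $C'$ are roses, then every isomorphism $g:T_C\to T_{C'}$ is realisable.
\end{lemma}

\begin{proof}
The automorphism $a\mapsto{}^ka$ is always realisable, by shifting the last coordinate of $X_C$.

Let $C$ be a cycle of length $p$ through $v$. Then $T_C$ is free on $v(0),\dots,v(p-1)$, and ${}^pa=a$ for all $a$. If $C'$ were not a cycle, it would have a cycle with an exit. This gives $a\in T_{C'}$ and $n\ge1$ with ${}^na<a$, and so ${}^{np}a<a$, which is impossible. Thus $C'$ is a cycle, of length $p$ by counting atoms, and we may take $C'=C$. Now $g(v(0))$ is an atom $v(k)$, so $g$ is the shift by $k$.

For a rose with $n$ loops, the group completion of the talented monoid is the module $\Z[x^{\pm1}]/(1-nx)$ if $n<\infty$, and $\Z[x^{\pm1}]$ if $n=\infty$. Its annihilator determines $n$, so again we may take $C'=C$. If $n=\infty$, then $g$ is multiplication by a unit $\pm x^k$. The sign is positive since $T_C$ is conical, so $g$ is a shift.

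If $n<\infty$, then $T_C$ is the non-negative part of $\Z[1/n]$, and $g$ is multiplication by a positive unit. The realisable automorphisms form a group, so it suffices to realise multiplication by $1/m$ for each divisor $m$ of $n$. We use the familiar device of shifting one factor of a full shift (cf.\ \cite{BLR}). Identify $C^1$ with $A\times B$, where $|A|=m$, and fix $a_0\in A$. The map
\[
(a_1,b_1)(a_2,b_2)(a_3,b_3)\cdots\longmapsto(a_0,b_1)(a_1,b_2)(a_2,b_3)\cdots
\]
is a homeomorphism from $\partial C$ onto a compact open subset $W$, and it gives an isomorphism $\cG_C\to\cG_C|_W$. It sends a cylinder of length $l$, which has class $n^{-l}$, to a union of $n/m$ cylinders of length $l+1$. So it induces multiplication by $1/m$, and Lemma~\ref{scale} applies.
\end{proof}

\begin{thm}\label{class}
Let $E$ and $F$ be countable graphs. Suppose that $E$ has disjoint cycles, or that every component of $E$ and of $F$ is a cycle or a rose. Then every isomorphism $T_E\to T_F$ is realisable. Consequently, $T_E\cong T_F$ if and only if $L_\K(E)$ and $L_\K(F)$ are graded Morita equivalent. Furthermore, the following are equivalent.
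\begin{enumerate}[\upshape(1)]
\item There is an isomorphism $T_E\to T_F$ taking $\Sigma_E$ onto $\Sigma_F$;
\item $\cG_E\cong\cG_F$ as graded groupoids;
\item There is a diagonal-preserving graded $*$-isomorphism $L_\K(E)\to L_\K(F)$;
\item $L_\K(E)\cong L_\K(F)$ as graded rings.
\end{enumerate}
Every isomorphism as in \textup{(1)} is induced by isomorphisms as in \textup{(2)} and \textup{(3)}.
\end{thm}

\begin{proof}
Let $f:T_E\to T_F$ be an isomorphism. For each component $C$, Lemma~\ref{easy} applies to $f_C$ or to its inverse. So Theorem~\ref{main} gives the realisability of $f$, the graded Morita equivalence, the implication (1) $\Rightarrow$ (2) and the last sentence. Conversely, a graded Morita equivalence preserves $\mathcal V^{\gr}$ with its $\Z$-action. Passing to Steinberg algebras gives (2) $\Rightarrow$ (3), and (3) $\Rightarrow$ (4) is trivial. Finally (4) $\Rightarrow$ (1) holds because $\Sigma_E$ is the set of classes of homogeneous idempotents of $L_\K(E)$.
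\end{proof}

Two different cycles based at one vertex generate a free subalgebra of $L_\K(E)$. So Theorem~\ref{class} applies whenever $E$ and $F$ are countable and $\GKdim L_\K(E)<\infty$. Some hypothesis on the components is needed, by \cite{BD}. Countability is needed too, even for graphs without cycles.

\begin{example}\label{uncount}
For an infinite cardinal $\kappa$, let $E_\kappa$ have two vertices $v,w$ and $\kappa$ edges, all from $v$ to $w$. The element $q^v_H(i)$ depends only on $|H|$ and $i$. So $T_{E_\kappa}$ has generators $w(i)$ and $q_n(i)$, $n\in\N$, and relations $q_n(i)=q_{n+1}(i)+w(i+1)$. The class of the identity is $q_0(0)+w(0)$. None of this depends on $\kappa$, whereas $\dim_\K L_\K(E_\kappa)=\kappa$.
\end{example}

We turn to symbolic dynamics, for which we refer to \cite{LM}. Let $E$ and $F$ be finite graphs without sinks or sources. We use three known facts.
\begin{itemize}
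\item Their two-sided edge shifts are conjugate if and only if their adjacency matrices are strong shift equivalent (Williams; see \cite[Theorem~7.2.7]{LM}).
\item The matrices are shift equivalent if and only if $T_E\cong T_F$ (Krieger; see \cite[\S7.5]{LM} and \cite[Theorem~3.10]{AP}).
\item The edge shifts are conjugate if and only if $\cK_E|_{W_E}\cong\cK_F|_{W_F}$ as graded groupoids, where $W_E=\partial E\times\N\times\{0\}$ (Carlsen and Rout \cite[Theorem~5.1]{CR}).
\end{itemize}

\begin{cor}\label{williams}
Let $E$ and $F$ be finite graphs without sinks or sources. Their edge shifts are conjugate if and only if there is an isomorphism $f:T_E\to T_F$ for which every $f_C$ is realisable. In particular, shift equivalence of their adjacency matrices implies strong shift equivalence in each of the following cases.
\begin{enumerate}[\upshape(1)]
\item $E$ has disjoint cycles, that is, its edge shift has zero entropy.
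\item All components of $E$ and $F$ are cycles or roses. This holds, for instance, when both matrices are triangular.
\end{enumerate}
\end{cor}

\begin{proof}
The submonoid $\Sigma(W_E)$ contains every $v(i)$. Indeed, for $i\ge0$ we have $v(i)=[Z(\alpha)]$ for a path $\alpha$ of length $i$ ending at $v$, and for $i<0$ the element $v(i)$ is a sum of elements $w(0)$. Hence $\Sigma(W_E)=T_E$, and likewise for $F$. By Lemma~\ref{type}, an isomorphism $\cK_E|_{W_E}\to\cK_F|_{W_F}$ therefore induces an isomorphism $T_E\to T_F$. By Lemma~\ref{scale}, the isomorphisms which arise in this way are exactly the realisable ones. The corollary follows from Theorems~\ref{main} and \ref{class} and the three facts above.
\end{proof}

Although the classification stops at countable graphs, it shows that the GK-dimension is an invariant of the talented monoid without any restriction on the graph.

\begin{cor}\label{gk}
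Let $E$ and $F$ be graphs of any cardinality. If $T_E\cong T_F$ as $\Z$-monoids, then $\GKdim L_\K(E)=\GKdim L_\K(F)$.
\end{cor}

\begin{proof}
If neither graph has disjoint cycles, both dimensions are infinite. So assume that $E$ has disjoint cycles, and let $f:T_E\to T_F$ be an isomorphism. Call a subgraph $G$ of $E$ \emph{closed} if each of its vertices keeps all its edges when it is regular in $E$, and keeps infinitely many when it is an infinite emitter in $E$. There is then a natural map $T_G\to T_E$, and $L_\K(G)$ is a subalgebra of $L_\K(E)$ by the graded uniqueness theorem \cite[Theorem~2.2.15]{AAS}. Every countable subgraph lies in a countable closed one.

Let $E_0\subseteq E$ and $F_0\subseteq F$ be countable closed subgraphs. An element of a talented monoid involves finitely many generators, and an equality follows from finitely many relations. So we can choose increasing sequences of countable closed subgraphs $E_n$ and $F_n$ with the following properties. Elements of $T_{E_n}$ which become equal in $T_E$ are already equal in $T_{E_{n+1}}$. The map $f$ takes the image of $T_{E_n}$ into the image of $T_{F_{n+1}}$. The same holds with $E$, $F$, $f$ replaced by $F$, $E$, $f^{-1}$.

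The unions $E_\infty$ and $F_\infty$ are countable and closed, and $f$ restricts to an isomorphism $T_{E_\infty}\to T_{F_\infty}$. This is realisable by Theorem~\ref{class}, so the algebras of finitely supported countable matrices over $L_\K(E_\infty)$ and $L_\K(F_\infty)$ are isomorphic. Forming such matrices does not change the GK-dimension. Hence $\GKdim L_\K(E_\infty)=\GKdim L_\K(F_\infty)$. Every finitely generated subalgebra of $L_\K(E)$ or $L_\K(F)$ lies in $L_\K(E_0)$ or $L_\K(F_0)$ for a suitable initial choice. Taking suprema completes the proof.
\end{proof}

\end{document}
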